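\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{MainTh}{Main Theorem}
\theoremstyle{remark}
\newtheorem{Rem}[equation]{Remark}

\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\lW}{{}^{\fl}W}
\newcommand{\oa}{\mathbf{a}}
\newcommand{\oad}{\bar{\mathbf{a}}}
\DeclareMathOperator{\ad}{ad}
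\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title{Truncated BGG resolutions via rank one localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short algebraic proof of the theorem of Frassek, Karpov and Tsymbaliuk on
truncated BGG resolutions. The truncated resolution is a quotient of the usual BGG
complex, and its exactness comes down to inverting one simple root vector at a time.
The argument uses no geometry and applies to every dominant integral weight.
We also deduce their BGG-relation for transfer matrices directly from an identity
of characters.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Summary}
This note contains:
\begin{itemize}
\item An elementary proof of both resolutions of~\cite[Main Theorem~1]{fkt}. Beyond
basic Lie theory, it uses only Verma's theorem on embeddings of Verma modules and the
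existence of the BGG signs.
\item A proof of the relation among transfer matrices of~\cite[Main Theorem~2]{fkt}
that needs no irreducibility criterion and no continuity argument.
\end{itemize}

\subsection{Truncated BGG resolutions}
Let $\fg=\fn^-\oplus\fh\oplus\fn^+$ be a complex reductive Lie algebra with positive
roots $\Delta^+$, simple roots $\alpha_1,\dots,\alpha_r$, Weyl group $W$ and length
function $l$. Put $x\cdot\mu=x(\mu+\rho)-\rho$, where $\rho$ is the half-sum of
$\Delta^+$. We write $M_\mu$ for the Verma module of highest weight $\mu$, $L_\mu$ for
its simple quotient, and $V[\nu]$ for the weight spaces of a module $V$.

Fix $S\subseteq\{1,\dots,r\}$. It determines a standard parabolic subalgebra
$\fp=\fl\ltimes\fu$, whose Levi factor has positive roots $\Delta^+_\fl$ and Weyl group
$W_\fl=\langle s_j\mid j\in S\rangle$. Set $\Delta_\fu=\Delta^+\setminus\Delta^+_\fl$.
Let $\lW$ be the set of shortest representatives of the left cosets $W/W_\fl$, so that
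\begin{equation}\label{eq:length}
  l(wv)=l(w)+l(v) \qquad \text{for } w\in\lW,\ v\in W_\fl .
\end{equation}
For a dominant integral weight $\lambda$ and $w\in\lW$, let $M'_{w\cdot\lambda}$ be the
quotient of $M_{w\cdot\lambda}$ by the submodule generated by the singular vectors of
weights $s_{w(\beta)}w\cdot\lambda=ws_\beta\cdot\lambda$, $\beta\in\Delta^+_\fl$.

\begin{MainTh}\label{mthm1}
For every dominant integral $\lambda$, there is a finite exact sequence of $\fg$-modules
\begin{equation}\label{eq:res1}
  0\to\cdots\to\bigoplus_{w\in\lW}^{l(w)=2}M'_{w\cdot\lambda}
  \to\bigoplus_{w\in\lW}^{l(w)=1}M'_{w\cdot\lambda}\to M'_\lambda\to L_\lambda\to0,
\end{equation}
and, for every $w\in\lW$, a finite exact sequence of $\fg$-modules
\begin{equation}\label{eq:res2}
  0\to\cdots\to\bigoplus_{v\in W_\fl}^{l(v)=2}M_{wv\cdot\lambda}
  \to\bigoplus_{v\in W_\fl}^{l(v)=1}M_{wv\cdot\lambda}
  \to M_{w\cdot\lambda}\to M'_{w\cdot\lambda}\to0 .
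\end{equation}
\end{MainTh}

Frassek, Karpov and Tsymbaliuk~\cite{fkt} state this for $\lambda$ vanishing on the
coroots of $\fl$, and indicate the general case in a remark. They realize the duals
of~\eqref{eq:res1} and~\eqref{eq:res2} as Cousin complexes. This requires the
identification of the local cohomology of Schubert cells with dual Verma modules,
a purity theorem, a Leray spectral sequence with supports for $G/B\to G/P$, and the
Borel--Weil--Bott theorem. Zhgoon~\cite{z} has recently shortened the geometric proof of
the classical resolution, but does not treat the truncated ones. We know of no
other proof of Main Theorem~\ref{mthm1}.

The closest algebraic work is that of Heckenberger and Kolb~\cite{hk}. They obtain
Lepowsky's parabolic resolution as a quotient of the BGG complex, filtered by the
\emph{right} cosets $W_\fl w$. Each graded piece is then induced from a BGG resolution
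for $\fl$. We filter by the \emph{left} cosets $wW_\fl$. Now the pieces involve
reflections in non-simple roots, which is the obstacle to an algebraic proof named
in~\cite{fkt}. We get around it as follows. The piece with $w=1$ is still induced, so it
has a contracting homotopy that is linear over the nilradical opposite to $\fu$.
Arkhipov's twisting functors~\cite{ar} carry this piece, together with its homotopy,
to all the others.

\subsection{BGG-relations for transfer matrices}
Let $\fg$ be one of $\mathfrak{gl}_n$, $\mathfrak{sp}_n$, $\mathfrak{so}_n$.
Let $i$ be any vertex in type $A$, $i=1$ in type $B_r$, $i=r$ in type $C_r$, or
$i\in\{1,r-1,r\}$ in type $D_r$. Take $S=\{1,\dots,r\}\setminus\{i\}$.
In~\cite{fkt}, a transfer matrix $T_{i,t}(z)$ is attached to $L_{t\omega_i}$, and a
transfer matrix $T^+_{w,t\omega_i}(z)$ with an auxiliary Fock space is attached to each
$w\in\lW$. We recall the construction in Section~\ref{sec:transfer}.

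\begin{MainTh}\label{mthm2}
For $t\in\BZ_{\geq0}$, we have
$T_{i,t}(z)=\sum_{w\in\lW}(-1)^{l(w)}\,T^+_{w,t\omega_i}(z)$.
\end{MainTh}

The factorisation of $T^+_{w,t\omega_i}(z)$ into two
$Q$-operators~\cite[Main Theorem~3]{fkt} is a matrix computation independent of the
resolutions, and we do not revisit it.

\subsection{Outline of the paper}
Section~\ref{sec:main} proves Main Theorem~\ref{mthm1}, and Section~\ref{sec:transfer}
proves Main Theorem~\ref{mthm2}. Section~\ref{sec:further} extends~\eqref{eq:res2}
beyond dominant integral weights.

\section{Truncated BGG resolutions as quotient complexes}\label{sec:main}

Throughout this section, $\lambda$ is dominant integral.

\subsection{The BGG complex and its coset filtration}
For $x,y\in W$, write $x\to y$ if $l(y)=l(x)-1$ and $x^{-1}y$ is a reflection.
Fix any reduced word for $x$. By the strong exchange property, $x\to y$ holds if and only
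if deleting one of its letters gives a reduced word for $y$.
A \emph{signing} of $W$ assigns a sign $\epsilon(x,y)=\pm1$ to each arrow so that
\[
  \sum_{y:\ x\to y\to x'}\epsilon(x,y)\,\epsilon(y,x')=0
  \qquad\text{for all } x,x'\in W.
\]
We use two classical facts.
\begin{itemize}
\item[(V)] A nonzero homomorphism between two Verma modules is injective and unique up
to a scalar. If $x\to y$, there is a nonzero homomorphism
$M_{x\cdot\lambda}\to M_{y\cdot\lambda}$. See~\cite[Theorems~4.2 and~4.6]{h}.
\item[(S)] Every Weyl group has a signing. See~\cite[Lemmas~10.3 and~10.4]{bgg}.
\end{itemize}
By (V), $M_\lambda$ has a unique submodule $M(x)\simeq M_{x\cdot\lambda}$ for each
$x\in W$, and $M(x)\subset M(y)$ whenever $x\to y$. A signing $\epsilon$ defines the
\emph{BGG complex} $C$. Its terms are $C_n=\bigoplus_{l(x)=n}M(x)$, and the components
of its differential $d$ are these inclusions multiplied by $\epsilon(x,y)$.

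\begin{Lem}\label{lem:cosets}
Let $w,w'\in\lW$ and $v,v'\in W_\fl$. Then $wv\to wv'$ if and only if $v\to v'$ in
$W_\fl$. If $wv\to w'v'$ and $w'\neq w$, then $l(w')<l(w)$.
\end{Lem}

\begin{proof}
Concatenate reduced words for $w$ and $v$; the result is reduced by~\eqref{eq:length}.
Deleting a letter of $w$ leads to a coset containing an element shorter than $w$.
Deleting a letter of $v$ leads to some $wv'$, and by~\eqref{eq:length} the new word is
reduced exactly when the new word for $v'$ is.
\end{proof}

Hence, for $w\in\lW$, any signing $\eta$ of $W_\fl$ defines a complex $C^w=C^w(\eta)$ with
\[
  C^w_n=\bigoplus_{v\in W_\fl}^{l(v)=n}M(wv),
\]
whose differential consists of the inclusions $M(wv)\subset M(wv')$ multiplied by
$\eta(v,v')$. For $\beta\in\Delta^+_\fl$, a reduced word for $s_\beta$ gives a chain
$ws_\beta\to\cdots\to ws_j\to w$ with $j\in S$. By (V), the singular vectors of weight
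$ws_\beta\cdot\lambda$ in $M(w)$ thus generate $M(ws_\beta)\subseteq M(ws_j)$. Therefore
\begin{equation}\label{eq:H0}
  H_0(C^w)=M(w)\Big/\sum_{j\in S}M(ws_j)=M'_{w\cdot\lambda}.
\end{equation}

Let $F_pC$ be the sum of the summands $M(wv)$ of $C$ with $l(w)\leq p$. It is a
subcomplex by Lemma~\ref{lem:cosets}. The same lemma shows that a path of arrows never
returns to a coset it has left, so $\epsilon_w(v,v')=\epsilon(wv,wv')$ is a signing of
$W_\fl$. We obtain
\begin{equation}\label{eq:graded}
  (F_pC/F_{p-1}C)_\bullet=\bigoplus_{w\in\lW}^{l(w)=p}C^w_{\bullet-p}(\epsilon_w).
\end{equation}

\subsection{Localization and twisting}
Let $\alpha$ be a simple root, with reflection $s$ and $\mathfrak{sl}_2$-triple $(e,h,f)$.
As $\ad f$ is locally nilpotent, the powers of $f$ form a two-sided Ore set in the
enveloping algebra of any subalgebra containing $f$. So we have an exact functor
\[
  V\mapsto V_f=\BC[f,f^{-1}]\otimes_{\BC[f]}V
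\]
on $\fg$-modules, and $V_f=0$ if and only if $f$ is locally nilpotent on $V$.
Right multiplication by $f$ is left multiplication by $f$ minus $\ad f$. The binomial
series therefore gives the action of $a\in\fg$ on $V_f$:
\begin{equation}\label{eq:ore}
  a\,f^{-k}m=\sum_{j\geq0}\binom{k+j-1}{j}f^{-k-j}\,(\ad f)^j(a)\,m,
  \qquad m\in V,\ k\geq1 .
\end{equation}

We need the classical BGG theorem~\cite{bgg} for both $\fg$ and $\fl$. Since it is the
case $S=\emptyset$ of Main Theorem~\ref{mthm1}, we include a proof. It is the argument
of~\cite[\S3.1]{hk}, phrased through localization.

\begin{Prop}\label{prop:bgg}
For any signing, the augmented complex $\widetilde C=(C\to L_\lambda\to0)$ is exact.
\end{Prop}

\begin{proof}
Inversion in $W$ preserves arrows, so Lemma~\ref{lem:cosets} also applies to the right
cosets $\{x,sx\}$. It filters $C$ by sums of two-term complexes
$M(sx)\hookrightarrow M(x)$ with $l(sx)>l(x)$. Here $M(sx)$ is generated by a power of
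$f$ applied to the generator of $M(x)$, so $M(sx)_f=M(x)_f$. Also $(L_\lambda)_f=0$.
Thus $\widetilde C_f$ is exact, and $f$ is locally nilpotent on
$H_\bullet(\widetilde C)$. This holds for every simple root.

If $H_\bullet(\widetilde C)\neq0$, it has a maximal weight $\mu\leq\lambda$, which is then
dominant integral by $\mathfrak{sl}_2$-theory. The Casimir operator gives
$(\lambda-\mu,\lambda+\mu+2\rho)=0$, whence $\mu=\lambda$. But in weight $\lambda$ the
complex $\widetilde C$ is just the isomorphism $M_\lambda[\lambda]\to L_\lambda[\lambda]$,
a contradiction.
\end{proof}

Let $\dot s$ be an inner automorphism of $\fg$ lifting $s$. Put $DV=\coker(V\to V_f)$,
and let $\Theta V$ be the space $DV$ on which $a\in\fg$ acts as $\dot s^{-1}(a)$.
The functor $\Theta$ is the \emph{twisting functor} for $s$.
Given a subalgebra $\fa\subseteq\fg$, call a complex of $\fg$-modules
\emph{$\fa$-contractible} if there is an $\fa$-linear map $\kappa$ of degree $1$ with
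$d\kappa+\kappa d=\mathrm{id}$. Such a complex is exact.

\begin{Lem}\label{lem:twist}
(a) If $f\in\fa$, then $\Theta$ takes $\fa$-contractible complexes to
$\dot s(\fa)$-contractible ones.

\noindent
(b) If $(\mu+\rho)(h)\notin\BZ_{<0}$, then $\Theta M_\mu\simeq M_{s\cdot\mu}$.

\noindent
(c) If $\phi\colon M_\nu\to M_\mu$ is a nonzero homomorphism, then $\Theta\phi\neq0$.
\end{Lem}

\begin{proof}
(a) The functor $D$ is defined and additive on all $\BC[f]$-modules, so $D\kappa$ is
again a contracting homotopy. It is $\fa$-linear by~\eqref{eq:ore}, because $\ad f$
preserves $\fa$.

(b) Let $\fm^\pm\subset\fn^\pm$ be the sum of the root spaces other than
$\fg_{\pm\alpha}$. These subalgebras are stable under $\ad f$ and $\dot s$. Let $m$ be the
highest weight vector of $M_\mu$. Then $(M_\mu)_f$ is freely generated by $m$ over
\[
  U(\fn^-)_f=\bigcup_{k\geq0}U(\fn^-)f^{-k}=\bigoplus_{k\in\BZ}U(\fm^-)f^k ,
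\]
where the last equality is the PBW theorem. So $DM_\mu$ is a free $U(\fm^-)$-module on the
classes $m_k$ of $f^{-k}m$, $k\geq1$. Clearly $fm_1=0$, and~\eqref{eq:ore} gives
\[
  \fm^+m_1=0,\qquad e\,m_k=-k\,(\mu(h)+1+k)\,m_{k+1}.
\]
These coefficients are nonzero by hypothesis. Hence $m_1$ freely generates $DM_\mu$ over
the enveloping algebra of $\fm^-\oplus\BC e=\dot s^{-1}(\fn^-)$. It is killed by
$\fm^+\oplus\BC f=\dot s^{-1}(\fn^+)$ and has weight $\mu+\alpha$. Thus $\Theta M_\mu$ is
the Verma module of highest weight $s(\mu+\alpha)=s\cdot\mu$.

(c) Let $m'$ be the highest weight vector of $M_\nu$. As $f$ acts injectively on $M_\mu$,
the vector $f^{-k}\phi(m')\in(M_\mu)_f$ is nonzero. Its weight $\nu+k\alpha$ is not a
weight of $M_\mu$ for large $k$, so its class in $DM_\mu$ is nonzero.
\end{proof}

\subsection{The complex of a single coset}
For $w\in W$, consider the subalgebra
$\fu^-_w=\bigoplus_{\beta\in\Delta_\fu}\fg_{-w(\beta)}$. In particular, $\fu^-_1$ is the
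nilradical opposite to $\fu$.

\begin{Thm}\label{thm:coset}
For every $w\in\lW$ and every signing $\eta$ of $W_\fl$, the augmented complex
$\widetilde C^w=(C^w(\eta)\to M'_{w\cdot\lambda}\to0)$ is $\fu^-_w$-contractible.
\end{Thm}

\begin{proof}
We fix $\eta$ and use induction on $l(w)$.

Let $w=1$. Apply Proposition~\ref{prop:bgg} to $\fl$, $\lambda$ and $\eta$, noting that
the dot actions of $W_\fl$ defined by $\fl$ and by $\fg$ agree. The resulting exact
complex has a $\BC$-linear contracting homotopy $\kappa$. Let $\fu$ act on it by zero, and
apply the exact functor
\[
  U(\fg)\otimes_{U(\fp)}(-)=U(\fu^-_1)\otimes_\BC(-).
\]
This functor takes Verma modules to Verma modules and inclusions to inclusions.
By~\eqref{eq:H0} it produces $\widetilde C^1$, with the $\fu^-_1$-linear contracting
homotopy $1\otimes\kappa$.

Now let $w=sy$, where $s=s_\alpha$ is simple and $l(y)=l(w)-1$. For $v\in W_\fl$ we have
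$l(yv)\geq l(wv)-1=l(y)+l(v)$, so equality holds. Therefore $y\in\lW$ and
$l(syv)>l(yv)$, that is,
\begin{equation}\label{eq:positive}
  v^{-1}(\beta)\in\Delta^+\quad\text{for all }v\in W_\fl,
  \qquad\text{where }\beta=y^{-1}(\alpha).
\end{equation}
In particular $\beta$ is positive. It is not a root of $\fl$, since otherwise $v=s_\beta$
would violate~\eqref{eq:positive}. Thus $\beta\in\Delta_\fu$ and $f\in\fu^-_y$.
By induction and Lemma~\ref{lem:twist}(a), the complex $\Theta\widetilde C^y$ is
$\fu^-_w$-contractible.

It remains to identify this complex with $\widetilde C^w$. By~\eqref{eq:positive},
\begin{equation}\label{eq:pairing}
  (yv\cdot\lambda+\rho)(h)=\langle\lambda+\rho,\,v^{-1}(\beta)^\vee\rangle
\end{equation}
is positive, so Lemma~\ref{lem:twist}(b) gives $\Theta M(yv)\simeq M_{wv\cdot\lambda}$
for all $v\in W_\fl$. Fix an identification $\Theta M(y)=M(w)$. By
Lemma~\ref{lem:twist}(c) and (V), the functor $\Theta$ turns the inclusion
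$M(yv)\subseteq M(y)$ into an isomorphism of $\Theta M(yv)$ onto $M(wv)\subseteq M(w)$.
Under these isomorphisms, $\Theta$ takes each inclusion $M(yv)\subset M(yv')$ to the
inclusion $M(wv)\subset M(wv')$, by functoriality. So $\Theta C^y\simeq C^w$. Since
$\Theta\widetilde C^y$ is exact, its last term is $H_0(C^w)=M'_{w\cdot\lambda}$.
\end{proof}

\subsection{Derivation of the two resolutions}

\begin{proof}[Proof of Main Theorem~\ref{mthm1}]
Theorem~\ref{thm:coset} gives~\eqref{eq:res2}. To get~\eqref{eq:res1}, we divide $C$ by
the subcomplex $K$ generated by the summands $M(x)$ with $x\notin\lW$. In degree $n$ these
summands make up $F_{n-1}C_n$, so
\[
  K_n=F_{n-1}C_n+d(F_nC_{n+1}).
\]
Since $C_n=F_nC_n$, formulas~\eqref{eq:graded} and~\eqref{eq:H0} give
\[
  C_n/K_n=H_n(F_nC/F_{n-1}C)=\bigoplus_{w\in\lW}^{l(w)=n}M'_{w\cdot\lambda}.
\]

By~\eqref{eq:graded} and Theorem~\ref{thm:coset}, the complex $F_pC/F_{p-1}C$ has homology
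only in degree $p$. Hence $H_n(F_{n-1}C)=0$. Modulo $dK_{n+1}$, any cycle in $K_n$ is a
cycle in $F_{n-1}C_n$, and so it lies in $d(F_{n-1}C_{n+1})\subseteq dK_{n+1}$.
Thus $K$ is exact, and $C/K$ has the same homology as $C$. By Proposition~\ref{prop:bgg},
it is a resolution of $L_\lambda$.
\end{proof}

\begin{Rem}
The proof exhibits the differential of~\eqref{eq:res1}. Its component
$M'_{w\cdot\lambda}\to M'_{w'\cdot\lambda}$ is induced by the inclusion
$M(w)\subset M(w')$, with the sign $\epsilon(w,w')$, if $w\to w'$. It is zero otherwise.
\end{Rem}

\begin{Rem}
The tools above are known. Lemma~\ref{lem:cosets} mirrors~\cite[Lemma~2.2]{hk}, and the
passage to a quotient complex parallels~\cite[Theorem~3.6]{hk}. Arkhipov~\cite{ar} applied
twisting functors to the whole BGG resolution. The description of $\Theta$ by localization
and Lemma~\ref{lem:twist}(b) are standard, see~\cite{al,as}. Musson~\cite[\S2.2]{m} used
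the vanishing of the first derived functors of suitable twisting functors on parabolically
induced modules to study characters. Lemma~\ref{lem:twist}(a) is an elementary substitute
for such vanishing. What we add is the application of these tools to the left coset
pieces of the BGG complex.
\end{Rem}

\section{Transfer matrices via characters}\label{sec:transfer}

\subsection{Traces on highest weight modules}
Consider weight modules $V$ with finite-dimensional weight spaces and all weights
$\leq\lambda$. For $u\in U(\fg)$, define the formal trace
\[
  \chi_V(u)=\sum_\nu e^\nu\,\tr\big(\mathrm{pr}_\nu\circ u|_{V[\nu]}\big),
\]
where $\mathrm{pr}_\nu$ is the projection onto $V[\nu]$. Thus $\chi_V(1)=\ch V$.

\begin{Lem}\label{lem:trace}
A finite linear relation $\sum_jc_j\ch V_j=0$ implies $\sum_jc_j\,\chi_{V_j}(u)=0$ for all
$u\in U(\fg)$.
\end{Lem}

\begin{proof}
Fix $\nu$. The module $V$ has a finite filtration in which each factor is either some
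$L_\mu$ with $\mu\geq\nu$, or has no weights $\geq\nu$; see~\cite[Lemma~9.6]{k}.
The characters of the $L_\mu$ are unitriangular, so the multiplicities $[V:L_\mu]$ in this
filtration are linear functions of $\ch V$. Traces are additive in short exact sequences.
Hence the coefficient of $e^\nu$ in $\chi_V(u)$ equals that in
$\sum_{\mu\geq\nu}[V:L_\mu]\,\chi_{L_\mu}(u)$, which is linear in $\ch V$.
\end{proof}

\subsection{Oscillator Lax matrices}
Let $\fg$, $i$, $S$, $t$ be as in Main Theorem~\ref{mthm2}, and put $\lambda=t\omega_i$.
We restate the definitions of~\cite[\S\S4--7]{fkt} in uniform notation, omitting the
explicit off-diagonal entries, which play no role. (In the spinor cases the parameter
used in~\cite[\S6]{fkt} is our $t/2$.)

Let $\CF=\sum_{a,b}e_{ab}\otimes\CF_{ba}\in\mathrm{Mat}_n\otimes U(\fg)$ be the matrix of
standard generators. Let $\CA$ be the oscillator algebra with one pair
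$[\oa_\beta,\oad_\beta]=1$ for each $\beta\in\Delta_\fu$. The basic Lax matrix has the
form $\CL(z)=p(z,\pi(\CF))$. Here $\pi\colon U(\fg)\to\CA$ is a homomorphism with
\begin{equation}\label{eq:cartan}
  \pi(H)=\lambda(H)-\sum_{\beta\in\Delta_\fu}\beta(H)\,\oad_\beta\oa_\beta,
  \qquad H\in\fh,
\end{equation}
for which the Fock vacuum generates $L_\lambda$. The polynomial $p$ is $p(z,X)=z+X$,
except for $\fg=\mathfrak{so}_n$ and $i=1$, where
\[
  p(z,X)=z^2+zX+\tfrac12X^2+\tfrac{n-2}{4}X
  +\tfrac14\big(n-3-(t+\tfrac n2-1)^2\big).
\]

For $w\in\lW$, the matrices $\CL_w(z)$ and $\pi_w(\CF)$ are obtained from $\CL(z)$ and
$\pi(\CF)$ in two steps.
\begin{enumerate}
\item Conjugate by a signed permutation matrix. In~\eqref{eq:cartan}, this replaces
$\lambda$ by $w(\lambda)$ and the set $\Delta_\fu$ by $w(\Delta_\fu)$.
\item Apply the particle-hole automorphism $\oad\mapsto-\oa$, $\oa\mapsto\oad$ to the
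pairs whose root has become negative.
\end{enumerate}
Let $M^+_{w\cdot\lambda}$ be the Fock space with the $\fg$-action $\pi_w$. For a chain of
length $N$, the matrix $T^+_{w,\lambda}(z)$ is the trace of
$\exp(H)\,\CL_w(z)^{\otimes N}$ over $M^+_{w\cdot\lambda}$, where $H\in\fh$ is the twist.
Likewise, $T_{i,t}(z)$ is the trace of $\exp(H)\,\CL(z)^{\otimes N}$ over $L_\lambda$.
We read these traces as series in the $e^\nu$, evaluated at $H$. They converge when
$\mathrm{Re}\,\alpha(H)>0$ for all $\alpha\in\Delta^+$, because the diagonal matrix
elements of any element of $\CA$ are polynomials in the occupation numbers.

\subsection{Derivation of the BGG-relation}

\begin{proof}[Proof of Main Theorem~\ref{mthm2}]
Steps (1) and (2) are algebra automorphisms of $\mathrm{Mat}_n\otimes\CA$, so
$\CL_w(z)=p(z,\pi_w(\CF))$ with the same $p$ for all $w$. Let $u\in U(\fg)$ be a matrix
entry of $p(z,\CF)^{\otimes N}$. The corresponding entries of $T_{i,t}(z)$ and
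$T^+_{w,\lambda}(z)$ are then $\chi_{L_\lambda}(u)$ and $\chi_{M^+_{w\cdot\lambda}}(u)$.
By Lemma~\ref{lem:trace}, it suffices to show that
\begin{equation}\label{eq:char}
  \ch L_\lambda=\sum_{w\in\lW}(-1)^{l(w)}\ch M^+_{w\cdot\lambda}.
\end{equation}
Step (2) replaces $\oad\oa$ by $-1-\oad\oa$. By~\eqref{eq:cartan}, the character of
$M^+_{w\cdot\lambda}$ is therefore $e^{w(\lambda)}$ times one factor for each
$\gamma\in w(\Delta_\fu)$. This factor is $1/(1-e^{-\gamma})$ if $\gamma$ is positive, and
$e^\gamma/(1-e^\gamma)$ if $\gamma$ is negative. Since $w(\Delta^+_\fl)\subseteq\Delta^+$,
the negative $\gamma$ are all the negative roots in $w(\Delta^+)$, and their sum is
$w(\rho)-\rho$. Hence
\[
  \ch M^+_{w\cdot\lambda}
  =\frac{e^{w\cdot\lambda}}
        {\prod_{\gamma\in\Delta^+\setminus w(\Delta^+_\fl)}(1-e^{-\gamma})}
  =\sum_{v\in W_\fl}(-1)^{l(v)}\ch M_{wv\cdot\lambda}.
\]
The second equality is the Weyl denominator formula for $\fl$, because $W_\fl$ fixes
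$\lambda$ and so $wv\cdot\lambda=w\cdot\lambda+w(v(\rho)-\rho)$.
Now~\eqref{eq:char} follows from Main Theorem~\ref{mthm1}, or from the Weyl character
formula.
\end{proof}

\section{Further generalizations}\label{sec:further}

\noindent
\underline{\emph{Non-integral weights}}

\noindent
The modules $M'_{w\cdot\lambda}$ are also used in~\cite{fkt} for $\lambda=t\omega_i$ with
generic $t\in\BC$. The resolution~\eqref{eq:res2} persists for such weights. More
precisely, it exists whenever
\[
  \langle\lambda,\alpha_j^\vee\rangle\in\BZ_{\geq0}\quad(j\in S),\qquad
  \langle\lambda+\rho,\gamma^\vee\rangle\notin\BZ_{<0}\quad(\gamma\in\Delta_\fu).
\]
Indeed, the case $w=1$ of Theorem~\ref{thm:coset} uses only the first condition.
The inductive step needs only that~\eqref{eq:pairing} is not a negative integer. This
follows from the second condition, since $W_\fl$ preserves $\Delta_\fu$. The inclusions
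among the submodules $M_{wv\cdot\lambda}$ of $M_{w\cdot\lambda}$ that define $C^w$ are
supplied by the induction itself, through Lemma~\ref{lem:twist}(b),(c).

\begin{thebibliography}{BGG}

\bibitem[AL]{al}
H.~H.~Andersen, N.~Lauritzen, \emph{Twisted Verma modules},
in: Studies in Memory of Issai Schur, Progr. Math. \textbf{210}, Birkh\"auser, 2003;
arXiv:math/0105012.

\bibitem[AS]{as}
H.~H.~Andersen, C.~Stroppel, \emph{Twisting functors on $\mathcal{O}$},
Represent. Theory \textbf{7} (2003), 681--699.

\bibitem[Ar]{ar}
S.~Arkhipov, \emph{A new construction of the semi-infinite BGG resolution},
arXiv:q-alg/9605043.

\bibitem[BGG]{bgg}
I.~N.~Bernstein, I.~M.~Gelfand, S.~I.~Gelfand,
\emph{Differential operators on the base affine space and a study of $\fg$-modules},
in: Lie Groups and Their Representations, Adam Hilger, London, 1975, 21--64.

\bibitem[FKT]{fkt}
R.~Frassek, I.~Karpov, A.~Tsymbaliuk,
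\emph{Transfer matrices of rational spin chains via novel BGG-type resolutions},
arXiv:2112.12065.

\bibitem[HK]{hk}
I.~Heckenberger, S.~Kolb,
\emph{On the Bernstein-Gelfand-Gelfand resolution for Kac-Moody algebras and quantized
enveloping algebras}, Transform. Groups \textbf{12} (2007); arXiv:math/0605460.

\bibitem[H]{h}
J.~E.~Humphreys,
\emph{Representations of Semisimple Lie Algebras in the BGG Category $\mathcal{O}$},
Grad. Stud. Math. \textbf{94}, Amer. Math. Soc., 2008.

\bibitem[K]{k}
V.~G.~Kac, \emph{Infinite Dimensional Lie Algebras}, 3rd ed.,
Cambridge Univ. Press, 1990.

\bibitem[M]{m}
I.~M.~Musson, \emph{Twisting functors and generalized Verma modules}, arXiv:1710.08998.

\bibitem[Z]{z}
V.~S.~Zhgoon, \emph{A short geometric proof of the BGG resolution}, arXiv:2612.50310.

\end{thebibliography}

\end{document}
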